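\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\texttt{MMS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\val}{val}

\title{Exact Maximin Shares for Bivalued Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an exact maximin share (MMS) allocation exists whenever agents have submodular valuations whose marginal gains take two values $a<b$, and that one can be found in polynomial time with value queries.
This answers a question of Cousins, Viswanathan and Zick.
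For positive values, the best previous guarantees were $\frac25$ of the maximin share when $a$ divides $b$, and $\frac{10}{27}$ otherwise.
Our result needs no assumption on the ratio or the signs of $a$ and $b$, so it covers goods, chores and mixtures of the two.
For goods, it cannot be extended to any larger set of marginal gains: for every $0\le a<b<c$, there is a two-agent submodular instance with marginal gains in $\{a,b,c\}$ that has no MMS allocation.
\end{abstract}

\section{Introduction}

When indivisible items are divided among $n$ agents, an agent can reasonably ask for her \emph{maximin share}: the utility she can secure by splitting the items into $n$ bundles and choosing last \citep{budish}.
This request cannot always be met, even when valuations are additive \citep{kpw}.
Most work on the subject therefore settles for a fraction of the share, and few valuation classes are known to admit the whole of it.

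Two such classes stand out.
\citet{bv} show that MMS allocations exist under matroid rank valuations, and \citet{feige} shows the same for additive valuations with two item values.
The difficulties in these classes are different.
In the first, the value of an item depends on the rest of the bundle, but all useful items are worth the same.
In the second, items do not interact, but a maximin partition can be very uneven, because it must approximate a target by integer combinations of two numbers.

\citet{cvz} introduce \emph{bivalued submodular} valuations, where both difficulties are present: every marginal gain is $a$ or $b$, and marginal gains decrease as the bundle grows.
When $a>0$ divides $b$, they show that a max Nash welfare allocation gives each agent $\frac25$ of her maximin share.
They ask whether exact MMS allocations exist for this class.

\subsection{Our Contributions}

We answer this question for every pair of values.

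\begin{theorem}\label{thm:main}
Let $a<b$ be real numbers. If all agents have submodular valuations with marginal gains in $\{a,b\}$, then an MMS allocation exists. For rational $a$ and $b$, the maximin shares and an MMS allocation can be computed in polynomial time with value queries.
\end{theorem}

Pareto improvements preserve the MMS guarantee, so a Pareto optimal MMS allocation exists as well.
The theorem includes ratios $b/a$ for which maximizing Nash welfare is NP-hard even under additive valuations \citep{akrami}.
Table~\ref{tab} compares it with earlier guarantees.

Our second result determines exactly which sets of nonnegative marginal gains guarantee an MMS allocation.

\begin{theorem}\label{thm:dichotomy}
Let $D\subseteq\R_{\ge0}$ be nonempty. Every instance with submodular valuations and marginal gains in $D$ has an MMS allocation if and only if $|D|\le2$.
\end{theorem}

\begin{table}[h]
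\centering
\begin{tabular}{lll}
\toprule
\textbf{Marginal gains} & \textbf{Earlier guarantee} & \textbf{This paper}\\
\midrule
$\{0,1\}$ & exact \citep{bv} & exact\\
$\{-1,0\}$ & exact \citep{bnv} & exact\\
$0<a<b$, $a$ divides $b$ & $2/5$ \citep{cvz} & exact\\
$0<a<b$ & $10/27$ \citep{buf} & exact\\
any other $a<b$ & & exact\\
\bottomrule
\end{tabular}
\caption{Maximin share guarantees for submodular valuations with two marginal gains.}
\label{tab}
\end{table}

\subsection{Our Techniques}

The value of a bundle is determined by its size and its rank in a matroid, which we call its \emph{level} \citep{cvz}.
A higher level lets an agent reach her share with fewer items.
We must choose one level per agent so that the required sizes add up to at most the number of items, and so that disjoint bundles with these levels exist.
Like \citet{bv}, we express the second requirement through the matroid union theorem.
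Their averaging argument no longer suffices, because rounding the sizes can cost almost one item per agent and there may be no items to spare.

We view bundles as points of $\Z^2$.
Our main structural lemma says that, among all lists of levels that meet an agent's share and have a given sum, one is more balanced than all the others, including fractional ones.
After shifting and raising the agents' lists to a common sum, these balanced lists are nested.
We then serve agents one at a time, each with a point of at most average value.
Raising a list can promise an agent more than her matroid allows.
A priority order obtained from the cycle lemma keeps track of this excess and ensures that it has disappeared by the end.

\subsection{Related Work}

For general monotone submodular valuations, \citet{bk} give the first constant approximation of the maximin share.
\citet{ghodsi} obtain $\frac13$ and \citet{buf} obtain $\frac{10}{27}$; a guarantee above $\frac23$ is impossible \citep{kkm}.
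Exact MMS allocations exist for marginal gains in $\{0,1\}$ \citep{bv} and in $\{-1,0\}$ \citep{bnv}, but need not exist for weighted matroid rank valuations \citep{bv}.

For additive valuations with two values, \citet{eps} treat integer ratios and \citet{feige} treats an arbitrary common pair of values.
Feige's method has since been extended to quotas \citep{ki} and to epistemic groupwise shares \citep{ffnp}.
\citet{zhang} recently proved existence when each additive agent has her own pair of values.
That result and Theorem~\ref{thm:main} are incomparable.

We use three classical ideas.
Lattice triangles in the plane were used for scheduling with two job lengths by \citet{mss}.
Lemma~\ref{lem:align} is a form of the cycle lemma \citep{dm}.
Proposition~\ref{prop:capped} uses the lone divider method of \citet{kuhn}, in its formulation through envy-free matchings \citep{as}.

\section{Preliminaries}

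Write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$.
The agents are $N=[n]$, and $G$ is a set of $m$ items.
For $D\subseteq\R$, a valuation $v:2^G\to\R$ is \emph{$D$-submodular} if $v(\emptyset)=0$ and, for each item $g$, the marginal gain $v(S\cup\{g\})-v(S)$ lies in $D$ and is nonincreasing in $S\subseteq G\setminus\{g\}$.
An \emph{allocation} is a partition $X=(X_1,\dots,X_n)$ of all of $G$; bundles may be empty.
The maximin share of agent $i$ is
\[
\MMS_i=\max_X\min_{j\in N}v_i(X_j),
\]
and $X$ is an \emph{MMS allocation} if $v_i(X_i)\ge\MMS_i$ for all $i$.

We use the matroid union theorem of Edmonds and Nash-Williams \citep[Chapter 42]{schrijver}.

\begin{theorem}[Matroid union]\label{thm:union}
Let $r_1,\dots,r_q$ be matroid rank functions on $G$. The largest total size of disjoint sets $I_1,\dots,I_q$, with $I_j$ independent for $r_j$, is $\min_{Z\subseteq G}\big(|G\setminus Z|+\sum_j r_j(Z)\big)$. Such sets can be found in polynomial time with rank queries.
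\end{theorem}

For a multiset $R$ of $n$ integers, let $\Sigma R$ be its sum. Its \emph{range} is the interval $[\min R,\max R]$, and its \emph{overflow} at $t\in\Z$ is
\[
E(R,t)=\sum_{k\in R}(k-t)^+ .
\]
We will often use the fact that
\begin{equation}\label{eq:basic}
E(R,t)\ge \Sigma R-nt,\quad\text{with equality if and only if } t\le\min R .
\end{equation}
These definitions and \eqref{eq:basic} extend to finitely supported measures of mass $n$ on $\Z$.
If $P$ and $Q$ have the same mass and sum, we write $P\preceq Q$ when $E(P,t)\le E(Q,t)$ for all $t\in\Z$.
Taking $t=\max Q$ and $t=\min Q$ shows that the range of $P$ is then contained in the range of $Q$.

\section{From Bundles to Levels}\label{sec:levels}

Let each $v_i$ be $\{a,b\}$-submodular.
The function $r_i(S)=(v_i(S)-a|S|)/(b-a)$ is $\{0,1\}$-submodular, so it is a matroid rank function, as shown by \citet{cvz}. Thus
\[
v_i(S)=a|S|+(b-a)\,r_i(S).
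\]
We call $r_i(S)$ the \emph{level} of $S$ for agent $i$.

\begin{lemma}\label{lem:pack}
Let $k_1,\dots,k_n$ be nonnegative integers. There are disjoint sets $I_1,\dots,I_n$ with $|I_j|=r_j(I_j)=k_j$ if and only if
\[
\sum_{j}(k_j-r_j(Z))^+\le|G\setminus Z|\qquad\text{for all } Z\subseteq G .
\]
When they exist, they can be found in polynomial time.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:union} to the truncated rank functions $\min\{k_j,r_j(\cdot)\}$.
\end{proof}

Call a list of integer pairs $(k_1,\sigma_1),\dots,(k_n,\sigma_n)$ \emph{admissible} for agent $i$ if $0\le k_s\le\sigma_s$ for all $s$, $\sum_s\sigma_s=m$, and its multiset of levels $R=\{k_1,\dots,k_n\}$ satisfies
\begin{equation}\label{eq:admissible}
E(R,r_i(Z))\le|G\setminus Z|\qquad\text{for all }Z\subseteq G .
\end{equation}

\begin{lemma}\label{lem:compute}
$\MMS_i$ is the maximum of $\min_s\big(a\sigma_s+(b-a)k_s\big)$ over admissible lists. An optimal list can be found in polynomial time.
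\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pack} to $n$ copies of $r_i$.
It shows that the levels and sizes of any partition form an admissible list.
Conversely, an admissible list gives disjoint independent sets of sizes $k_s$, which extend to a partition with sizes $\sigma_s$ and levels at least $k_s$.

If $k_1\ge\dots\ge k_n$, then \eqref{eq:admissible} says that $k_1+\dots+k_q\le\min_Z(|G\setminus Z|+q\,r_i(Z))$ for each $q\in[n]$.
Theorem~\ref{thm:union} computes these $n$ bounds.
An optimal list is then found by dynamic programming over the number of pairs chosen, the last level, the sum of levels and the sum of sizes.
\end{proof}

It is not enough to give each agent one pair from her own list.

\begin{example}
Let $a=5$, $b=7$, $n=2$ and $m=12$. Let $Y'\subset Y$ be sets of four and five items, and let $r_1(S)=|S\cap Y|$ and $r_2(S)=\min\{2,|S\cap Y'|\}$.
Agent $1$ has share $35$, with optimal list $(5,5),(0,7)$.
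Agent $2$ has share $34$, with optimal list $(2,6),(2,6)$.
Combining $(5,5)$ with $(2,6)$ needs seven items of $Y$, and combining $(0,7)$ with $(2,6)$ needs thirteen items in total.
Giving agent $1$ the new pair $(3,6)$ and agent $2$ the pair $(2,6)$ yields an MMS allocation.
\end{example}

The core of the paper is the following statement, which involves no matroids.
For $a>0$, one should think of $\ell_j(k)$ as the number of items that agent $j$ needs at level $k$.

\begin{theorem}[Level selection]\label{thm:select}
Let $\gamma>0$, $M\in\Z$ and $\mu_1,\dots,\mu_n\in\R$, and put $\ell_j(k)=\lceil\mu_j-\gamma k\rceil$.
For each $j$, let $R_j$ be a multiset of $n$ integers with $\sum_{k\in R_j}\ell_j(k)\le M$.
Then there are integers $k_j$, each in the range of $R_j$, such that
\begin{align}
\sum_j\ell_j(k_j)&\le M,\label{eq:budget}\\
\sum_j(k_j-t_j)^+&\le\max_jE(R_j,t_j)\qquad\text{for all }t\in\Z^n.\label{eq:overflow}
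\end{align}
For rational data, they can be found in time polynomial in the input length and the largest absolute value of an entry of any $R_j$.
\end{theorem}

\section{Understanding Plans}\label{sec:plans}

In this section we fix $\gamma$, $n$, $M$, an integer $H$ and one threshold $\mu$, and write $\ell(k)=\lceil\mu-\gamma k\rceil$.
The \emph{cost} of a multiset $R$ is $\ell(R)=\sum_{k\in R}\ell(k)$.
A \emph{plan} is a multiset of $n$ integers of cost at most $M$, and an \emph{$H$-plan} is a plan with sum $H$.
A \emph{fractional $H$-plan} is a finitely supported measure on $\Z$ with mass $n$, sum $H$ and cost at most $M$.

A point $(k,y)\in\Z^2$ has value $\val(k,y)=y+\gamma k$.
It is \emph{acceptable} if its value is at least $\mu$, that is, if $y\ge\ell(k)$. Put
\[
w(k)=\ell(k)+\gamma k\in[\mu,\mu+1),\qquad \bar w=\frac{M+\gamma H}{n}.
\]
A level $k$ is \emph{cheap} if $w(k)\le\bar w$.
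By averaging, every $H$-plan contains a cheap level. In particular, $\mu\le\bar w$ whenever an $H$-plan exists.

\subsection{The Balanced Plan}

\begin{lemma}\label{lem:balanced}
If a fractional $H$-plan exists, then so does an $H$-plan. Let $P$ be an $H$-plan with the least sum of squares. Then:
\begin{enumerate}[(a)]
\item $P\preceq\nu$ for every fractional $H$-plan $\nu$. In particular, $P$ is unique.
\item $P$ is the multiset of first coordinates of $n$ acceptable points with sum $(H,M)$. At most three of these points are distinct, and if three are, they form a triangle of area $\frac12$.
\end{enumerate}
\end{lemma}

We call $P$ the \emph{balanced plan}.

\begin{proof}
A fractional $H$-plan lifts to a measure on acceptable points with mass $n$ and vector sum $(H,M)$: put the mass of $k$ on $(k,\ell(k))$, then move mass upward to use any remaining budget.
Conversely, the first marginal of such a measure is a fractional $H$-plan.
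Fix a finite box containing at least one lift, and let $\Pi$ be the polytope of all such measures supported in the box.
For $t\in\Z$ and $\lambda\ge0$, minimize over $\Pi$ the integral of the strictly convex function
\[
F_\lambda(k,y)=k^2+y^2+\lambda(k-t)^+ .
\]

\emph{Supports of minimizers.}
Let $S$ be the support of a minimizer.
Every lattice point of its convex hull is acceptable and lies in the box.
Such a point must be a vertex of the hull, since otherwise moving mass to it from the vertices would decrease the objective.
Hence no two points of $S$ agree modulo $2$, so $|S|\le4$.
No three are collinear, and by Pick's theorem any three span area $\frac12$.
If $|S|=4$, the diagonals therefore bisect each other, and $S=\{p,p+e,p+f,p+e+f\}$ with $e_1f_2-e_2f_1=\pm1$.

\emph{All minimizers have the same marginals.}
Take two distinct minimizers and apply the last paragraph to their average.
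Its support is affinely dependent, so it is a parallelogram as above.
The two minimizers differ by a nonzero multiple of $\delta_p+\delta_{p+e+f}-\delta_{p+e}-\delta_{p+f}$, where $\delta_x$ is the unit mass at $x$.
Integrating $F_\lambda$ against this signed measure gives
\[
2e_1f_1+2e_2f_2+\lambda\Delta=0,
\]
where, by convexity of $(k-t)^+$, the number $\Delta$ is zero or has the sign of $e_1f_1$.
The product $(e_1f_1)(e_2f_2)=(e_1f_2)(e_2f_1)$ is a product of consecutive integers, so it is nonnegative.
Thus no two of the three terms have opposite signs, and $e_1f_1=e_2f_2=0$.
Both marginals of the signed measure then vanish.

\emph{The marginals do not depend on $\lambda$.}
The polytope $\Pi$ has finitely many vertices, and a vertex that is not optimal at $\lambda$ is not optimal near $\lambda$.
So the marginals of the minimizers are locally constant on $[0,\infty)$, and hence constant.

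Let $\pi$ be an optimal vertex for $\lambda=0$, and let $P^*$ be its first marginal.
The objective depends only on the marginals, so $\pi$ is optimal for all $t$ and $\lambda$.
Letting $\lambda\to\infty$ gives $P^*\preceq\nu$ for every $\nu$ that lifts into the box.
As $\pi$ is a vertex, its support is affinely independent.
It is therefore a single point, the ends of a segment with no other lattice point, or the vertices of a triangle of area $\frac12$.
In each case, its masses are integers because $n$, $H$ and $M$ are integers.
So $P^*$ is an $H$-plan that satisfies (b).

Finally, given $P$ and $\nu$, choose the box to contain lifts of both. Then $P^*\preceq P$, while
\[
2\sum_{t\in\Z}\big(E(P,t)-E(P^*,t)\big)=\sum_{k\in P}k^2-\sum_{k\in P^*}k^2\le0 .
\]
Hence $P=P^*\preceq\nu$.
\end{proof}

\subsection{Removing a Level}

Let $R$ be a multiset of $n\ge2$ integers, and let $z$ be an integer in its range.
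We obtain $R\ominus z$ by deleting a smallest and a largest entry of $R$ and inserting $\min R+\max R-z$.
It has $n-1$ entries and sum $\Sigma R-z$, and its range is contained in that of $R$.

We first bound its cost. For all integers $p,q,y,z$,
\begin{equation}\label{eq:exchange}
y+\gamma z\le w(p)\quad\Longrightarrow\quad \ell(p+q-z)\le\ell(p)+\ell(q)-y,
\end{equation}
because the point $(p+q-z,\ \ell(p)+\ell(q)-y)$ then has value at least $w(q)$.

\begin{lemma}\label{lem:cost}
Let $P$ be the balanced plan, with $n\ge2$.
\begin{enumerate}[(a)]
\item If $(z,y)\in\Z^2$ has value at most $\bar w$ and $z$ is in the range of $P$, then $\ell(P\ominus z)\le M-y$.
\item Every integer $k$ with $\min P<k<\max P$ satisfies $w(k)>\max\{\bar w,\,w(\min P)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $x=(z,y)$ and take the $n$ points of Lemma~\ref{lem:balanced}(b). Their average value is $\bar w$.
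We claim that one of them has level $\min P$ or $\max P$ and value at least $\val(x)$.

Suppose not. Then one of the points, say $o$, has value above $\bar w$ and level strictly between $\min P$ and $\max P$.
The other two distinct points are $p$, at level $\min P$, and $q$, at level $\max P$.
Their triangle has area $\frac12$, so
\[
x=o+\alpha(p-o)+\beta(q-o)\qquad\text{for some }\alpha,\beta\in\Z .
\]
We have $\val(o)>\val(x)>\max\{\val(p),\val(q)\}$.
This rules out $\alpha,\beta\le0$, and it also rules out $\alpha,\beta\ge0$.
If $\alpha\ge1$ and $\beta\le-1$, then $z<\min P$. If $\alpha\le-1$ and $\beta\ge1$, then $z>\max P$.
Both are impossible, which proves the claim.

We can therefore choose two of the $n$ points, $p$ at level $\min P$ and $q$ at level $\max P$, one of which has value at least $\val(x)$.
The point $p+q-x$ is acceptable. Replacing $p$ and $q$ by it proves (a).

(b) Otherwise, part (a) or \eqref{eq:exchange}, applied to the point $(k,\ell(k))$, gives $\ell(P\ominus k)\le M-\ell(k)$.
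Adding $k$ to $P\ominus k$ then gives an $H$-plan with a smaller sum of squares than $P$.
\end{proof}

Next we bound the overflow. This bound holds for every multiset.

\begin{lemma}\label{lem:merge}
Let $R$ be a multiset of $n\ge2$ integers, let $z$ be an integer in its range, and let $t,h,u$ be integers with $E(R,t)\le h$ and $u\ge0$. If $u=0$ or
\begin{equation}\label{eq:room}
h\ge n(u-1)+1+(\Sigma R-nz)^+,
\end{equation}
then $E(R\ominus z,t)\le h-u$.
\end{lemma}
\begin{proof}
The inserted entry $k=\min R+\max R-z$ is at most $\max R$, which settles $u=0$. Let $u\ge1$.

\emph{Case 1: $k\le t$.}
Only the $n-2$ untouched entries contribute to $E(R\ominus z,t)$, and each contributes no more than the deleted largest entry did. Hence
\[
E(R\ominus z,t)\le\frac{n-2}{n-1}\,h=h-\frac h{n-1}<h-(u-1).
\]
The left side is an integer, so it is at most $h-u$.

\emph{Case 2: $k>t$.}
Put $y=\min\{t,\min R\}$. Then $E(R\ominus z,t)=E(R,t)-(z-y)$, and we are done if $z-y\ge u$.
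Otherwise, let $g=u-(z-y)\ge1$. By \eqref{eq:basic} and \eqref{eq:room},
\[
E(R,t)\le E(R,y)=\Sigma R-nz+n(u-g)\le h+n-1-ng\le h-g .
\]
Subtracting $z-y$ gives the result.
\end{proof}

\section{The Level Selection Algorithm}

We return to the setting of Theorem~\ref{thm:select}.
Plans, cheap levels and the function $w_j$ now refer to the threshold $\mu_j$ of a given agent.

The theorem is invariant under \emph{shifting} an agent by an integer $s$: add $s$ to all entries of $R_j$, to $k_j$ and to $t_j$, and add $\gamma s$ to $\mu_j$.
We use shifts to bring the sums of the plans close together.

\begin{lemma}\label{lem:align}
After shifting the agents, there are $H\in\{0,\dots,n-1\}$ and distinct \emph{priorities} $d_j\in\{0,\dots,n-1\}$ such that $H-d_j\le\Sigma R_j\le H$ for all $j$.
\end{lemma}
\begin{proof}
Let $g_j(H)\in\{0,\dots,n-1\}$ be the residue of $H-\Sigma R_j$ modulo $n$, and choose $H$ to minimize the periodic function $\sum_jg_j(H)$. For $q\in[n]$,
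\[
\sum_jg_j(H-q)=\sum_jg_j(H)-nq+n\,|\{j:g_j(H)<q\}| .
\]
So at least $q$ agents have $g_j(H)<q$.
Assigning priorities in increasing order of $g_j(H)$ therefore gives $g_j(H)\le d_j$.
Shift each agent so that $\Sigma R_j=H-g_j(H)$.
\end{proof}

To \emph{raise} a plan whose sum is at most $H$, we repeatedly add one to a smallest entry until the sum is $H$.
This does not increase the cost.
Let $Q_j$ be the $H$-plan obtained by raising $R_j$.
Its existence shows that each agent has a balanced plan $P_j$.

If $\mu_i\le\mu_j$, then every plan of $j$ is a plan of $i$. Lemma~\ref{lem:balanced} therefore gives
\begin{equation}\label{eq:nested}
\mu_i\le\mu_j\quad\Longrightarrow\quad P_i\preceq P_j .
\end{equation}

Algorithm~\ref{algo} serves one agent in each round.
It considers the lowest level $\tau$ that lies in the range of every balanced plan.
If $\tau$ is cheap for some agent whose plan starts there, such an agent receives level $\tau$ or $\tau+1$; we call this a \emph{low round}.
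Otherwise, an agent with the smallest threshold receives her highest level; we call this a \emph{high round}.
From now on, $n$, $M$, $H$, $\bar w$, $d_j$ and $P_j$ denote the values at the start of a round, and primes denote the values at the start of the next round.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Level Selection}\label{algo}
Shift the agents and choose $H$ and the priorities $d_j$ as in Lemma~\ref{lem:align}\;
\While{$n\ge2$}{
  $\bar w\gets(M+\gamma H)/n$; compute the balanced plan $P_j$ of each remaining agent\;
  $\tau\gets\max_j\min P_j$\;
  $A\gets\{j:\min P_j=\tau\}$ and $C\gets\{j\in A: w_j(\tau)\le\bar w\}$\;
  \eIf{$C\ne\emptyset$}{
    $i\gets$ the agent in $C$ with the largest $d_i$\;
    $z\gets\tau+1$ if $C\ne A$ and $d_i<H-n\tau$; otherwise $z\gets\tau$\;
  }{
    $i\gets$ a remaining agent with the smallest $\mu_i$\;
    $z\gets\max P_i$\;
  }
  $k_i\gets z$; remove agent $i$; decrease by one every priority larger than $d_i$\;
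  $n\gets n-1$, \ $M\gets M-\ell_i(z)$, \ $H\gets H-z$\;
}
Give level $H$ to the last agent, and undo the shifts\;
\end{algorithm}

\section{Proof of Theorem~\ref{thm:select}}

We first show that the remaining agents always have plans, which gives \eqref{eq:budget}.
We then prove \eqref{eq:overflow} through three invariants.

\subsection{Properties of a Round}

\begin{lemma}\label{lem:choice}
Suppose that every remaining agent has an $H$-plan at the start of a round.
Then $z$ is cheap for $i$ and lies in the range of every $P_j$.
In a high round, $i\in A$, $z>\tau$, and $z$ is the only level of $P_i$ that is cheap for $i$.
\end{lemma}
\begin{proof}
For every $j$ we have $\min P_j\le\tau\le H/n\le\max P_j$. This settles a low round with $z=\tau$.

Consider a low round with $z=\tau+1$.
Here $H>n\tau$, so $z$ lies in every range.
Take $j\in A\setminus C$. Then $w_i(\tau)\le\bar w<w_j(\tau)$, so $\mu_i<\mu_j$.
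Since $w_j(\tau)-w_i(\tau)$ is an integer,
\[
w_j(\tau)\ge w_i(\tau)+1\ge\mu_i+1>w_i(\tau+1).
\]
Suppose that $\tau+1$ is not cheap for $i$.
Then $w_i(\tau+1)>\bar w\ge\mu_j>\mu_i$, which implies $w_j(\tau+1)=w_i(\tau+1)$.
So neither $\tau$ nor $\tau+1$ is cheap for $j$.
As $P_j$ contains a cheap level, $\max P_j\ge\tau+2$.
But $w_j(\tau+1)<w_j(\tau)$, contradicting Lemma~\ref{lem:cost}(b).

In a high round, \eqref{eq:nested} shows that the range of $P_i$ is contained in all the others, so $\min P_i=\tau$.
This level is not cheap for $i$ because $C=\emptyset$.
By Lemma~\ref{lem:cost}(b), no level strictly inside the range of $P_i$ is cheap for her either.
The cheap level of $P_i$ must therefore be $z=\max P_i$, and $z>\tau$.
\end{proof}

In a high round, let $s$ be the number of copies of $z$ in $P_i$, and let $B$ be the multiset of its other $n-s$ entries.
For each remaining agent $j\ne i$, define the measure
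\[
\nu_j=\begin{cases}
P_j\ominus z&\text{in a low round},\\[2pt]
\left(1-\frac1s\right)P_j+\frac1s\,B&\text{in a high round}.
\end{cases}
\]

\begin{lemma}\label{lem:round}
After every round, each remaining agent $j$ has a balanced plan $P_j'$, and $P_j'\preceq\nu_j$.
The range of $P_j'$ is contained in that of $P_j$, and $\bar w'\ge\bar w$.
\end{lemma}
\begin{proof}
By induction, Lemma~\ref{lem:choice} applies to the round.
In both cases $\nu_j$ has mass $n-1$ and sum $H-z$, and it is supported in the range of $P_j$.

In a low round, its cost is at most $M-\ell_i(z)$ by Lemma~\ref{lem:cost}(a).
In a high round, each $k\in B$ has $w_i(k)>\bar w\ge\mu_j$, so $\ell_j(k)\le\ell_i(k)$.
The cost of $\nu_j$ is then at most
\[
\left(1-\tfrac1s\right)M+\tfrac1s\big(M-s\,\ell_i(z)\big)=M-\ell_i(z).
\]
Thus $\nu_j$ is a fractional $H'$-plan for the parameters $n'$ and $M'$, and Lemma~\ref{lem:balanced} applies.
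Finally, $(n-1)\bar w'=n\bar w-w_i(z)\ge(n-1)\bar w$.
\end{proof}

\subsection{Invariants}

Fix $t\in\Z^N$. The algorithm does not depend on this choice.
We maintain an integer \emph{capacity} $h$, initially equal to $\max_jE(R_j,t_j)$.
In each round it decreases by
\[
u=(z-t_i)^+ .
\]
The \emph{excess} of a remaining agent is $e_j=H-nt_j-h$.
She is \emph{safe} if $e_j\le0$ and \emph{exposed} otherwise.
An exposed agent is \emph{critical} if $t_j=\min P_j$ and this level is not cheap for her.
We show that the following hold for all remaining agents throughout.
\begin{description}
\item[(I1)] $h\ge0$ and $e_j\le d_j$.
\item[(I2)] If $j$ is safe, then $E(P_j,t_j)\le h$. If $j$ is exposed, then $t_j\le\min P_j$.
\item[(I3)] If $j$ is critical, she has a plan $W$ with $\min W\ge t_j$ and $E(W,t_j)\le h$.
\end{description}

\begin{lemma}\label{lem:init}
The invariants hold initially.
\end{lemma}
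\begin{proof}
By \eqref{eq:basic}, $\Sigma R_j-nt_j\le h$. So $e_j\le H-\Sigma R_j\le d_j$, which gives (I1).

If a step in raising $R_j$ increases the overflow at $t_j$, then all entries are at least $t_j$ from that step on. Hence
\[
E(P_j,t_j)\le E(Q_j,t_j)\le\max\{h,\,H-nt_j\}.
\]
Together with \eqref{eq:basic}, this gives (I2).
For (I3), replace each entry $k$ of $R_j$ by $\max\{k,t_j\}$.
\end{proof}

In the next three lemmas, we assume that the invariants hold at the start of a round.

\begin{lemma}\label{lem:critical}
Let $j$ be critical and let $W$ be as in (I3).
Then more than $e_j$ entries of $P_j$ exceed $t_j$.
Moreover, $\min W=t_j$ and $\max W\ge\max P_j$.
\end{lemma}
\begin{proof}
Since $t_j\le H/n$ and $t_j$ is not cheap, $n\ell_j(t_j)>M+\gamma(H-nt_j)\ge M$.
So some entry of $W$ exceeds $t_j$.
Also $\Sigma W\le nt_j+h=H-e_j$.
Raise $W$ to an $H$-plan $Q$; this takes at least $e_j$ steps.

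Both $P_j$ and $Q$ have sum $H$ and no entry below $t_j$.
For either one, the overflow at $t_j+1$ is $H-nt_j$ minus the number of entries exceeding $t_j$.
Since $P_j\preceq Q$, the plan $P_j$ has at least as many such entries as $Q$.
Now $P_j$ contains $t_j$, so $Q$ contains $t_j$ too.
Every raising step therefore turned a copy of $t_j$ into $t_j+1$.
It follows that $Q$, and hence $P_j$, has at least $e_j+1$ entries exceeding $t_j$.
It also follows that $\min W=t_j$ and $\max W=\max Q\ge\max P_j$.
\end{proof}

\begin{lemma}\label{lem:safe}
We have $u\le h$. Every safe agent $j\ne i$ satisfies $E(P_j',t_j)\le h-u$, and therefore remains safe.
\end{lemma}
\begin{proof}
The last assertion follows from the overflow bound and \eqref{eq:basic}.

\emph{Case 1: a low round.}
We have $d_i\le n-1$.
We also have $d_i\le H-nz+n-1$: for $z=\tau$ because $H\ge n\tau$, and for $z=\tau+1$ because $d_i<H-n\tau$.
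If $u\ge1$, then $t_i=z-u$, and (I1) gives
\[
h\ge H-nz+nu-d_i\ge n(u-1)+1+(H-nz)^+ .
\]
Thus $u\le h$, and Lemmas~\ref{lem:merge} and~\ref{lem:round} give $E(P_j',t_j)\le h-u$.

\emph{Case 2: a high round.}
We first show that
\begin{equation}\label{eq:high}
E(B,t_i+1)+su\le h+s-1 .
\end{equation}
If $i$ is safe, the left side is at most $E(P_i,t_i)\le h$.
If $i$ is exposed, then $t_i\le\tau<z$ and $E(P_i,t_i)=h+e_i$.
Let $q$ be the number of entries of $P_i$ exceeding $t_i$; exactly $q-s$ of them are in $B$.
The left side of \eqref{eq:high} is then $h+e_i-(q-s)$, so we need $q>e_i$.
If $t_i<\tau$, then $q=n>d_i\ge e_i$.
If $t_i=\tau$, then $i$ is critical and Lemma~\ref{lem:critical} applies.
This proves \eqref{eq:high}, which implies $u\le h$ because $h\ge0$.

Now let $j\ne i$ be safe. We claim that $E(B,t_j)+su\le h+s-1$.
For $t_j>t_i$, this follows from \eqref{eq:high}.
For $t_j\le t_i$, we use \eqref{eq:nested} to get
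\[
E(B,t_j)+su\le E(P_i,t_j)\le E(P_j,t_j)\le h .
\]
Consequently,
\[
E(P_j',t_j)\le E(\nu_j,t_j)\le\left(1-\tfrac1s\right)h+\tfrac1s(h+s-1-su)<h-u+1 .
\]
The left side is an integer, so it is at most $h-u$.
\end{proof}

\begin{lemma}\label{lem:preserve}
The invariants hold after the round.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:safe} gives $h'\ge0$ and handles all agents who were safe.
Let $j\ne i$ be exposed at the start of the round.
Since $e_i=e_j+n(t_j-t_i)\le n-1$ and $e_j>0$, we have $t_i\ge t_j$.
Also $z\ge\tau\ge\min P_j\ge t_j$. Therefore
\begin{equation}\label{eq:excess}
e_j'=(H-z)-(n-1)t_j-(h-u)=e_j+t_j-\min\{z,t_i\}\le e_j .
\end{equation}

\emph{Invariant (I1).}
Suppose that $e_j'>d_j'$.
Since $e_j'\le e_j\le d_j$, the priority of $j$ must have decreased, and $e_j'=e_j=d_j>d_i$.
Then $e_i<e_j$, so $t_i>t_j$, and \eqref{eq:excess} forces $z=t_j$.
Hence $z=\tau=\min P_j$. The round is therefore low, and $j\in A$.
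Since $d_j>d_i$, the choice of $i$ gives $j\notin C$.
Moreover, $d_i<e_j=H-n\tau-h\le H-n\tau$.
Under these conditions the algorithm chooses $z=\tau+1$, a contradiction.

\emph{Invariant (I2).}
By Lemma~\ref{lem:round}, $t_j\le\min P_j\le\min P_j'$.
By \eqref{eq:basic}, $E(P_j',t_j)=h'+e_j'$.
This gives (I2) whether $j$ is now safe or exposed.

\emph{Invariant (I3).}
Suppose that $j$ is critical after the round.
Then $t_j=\min P_j=\min P_j'$ and $w_j(t_j)>\bar w'\ge\bar w$, so she was critical before it as well.
Take $W$ as in (I3).
By Lemma~\ref{lem:critical}, $\min W=t_j$ and $z$ is in the range of $W$.
Since $w_i(z)\le\bar w<w_j(t_j)$, inequality \eqref{eq:exchange} gives $\ell_j(W\ominus z)\le M-\ell_i(z)$.
All entries of $W\ominus z$ are at least $t_j$, and
\[
E(W\ominus z,t_j)=E(W,t_j)-(z-t_j)\le h-u ,
\]
because $t_j\le\min\{z,t_i\}$. So $W\ominus z$ is the required plan.
\end{proof}

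\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
By Lemma~\ref{lem:round}, the last agent $j$ has the plan $\{H\}$, so $\ell_j(H)$ fits in the remaining budget.
This proves \eqref{eq:budget}.
Her priority is $0$, so (I1) gives $(H-t_j)^+\le h$.
Adding the amounts removed from the capacity in earlier rounds proves \eqref{eq:overflow}.

Each $k_j$ lies in the range of $Q_j$ by Lemmas~\ref{lem:choice} and~\ref{lem:round}, so $k_j\ge\min R_j$.
Taking $t_j=\max R_j$ for all $j$ in \eqref{eq:overflow} gives $k_j\le\max R_j$.

It remains to compute the balanced plans.
Their entries lie between $\min R_j$ and $\max R_j+1$.
Dynamic programming finds the least cost for each number of entries, sum and sum of squares.
The balanced plan can be read from this table, which has polynomial size.
\end{proof}

\section{Applying Level Selection}

One obstacle remains when $a>0$.
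A bundle of level $k$ has at least $k$ items, but $\ell_j(k)$ may be smaller than $k$.
We handle this with a lone divider step.

\begin{prop}\label{prop:capped}
Theorem~\ref{thm:select} remains true if $\ell_j$ is replaced by $L_j(k)=\max\{k,\ell_j(k)\}$ in both its hypothesis and its conclusion.
\end{prop}
\begin{proof}
We use induction on $n$.
Call agent $j$ \emph{capped} if $\ell_j(\max R_j)<\max R_j$.

\emph{Step 1: narrowing the plans of capped agents.}
Let $j$ be capped, put $p=\min R_j$ and $q=\max R_j$, and suppose that $q-p\ge2$. We claim that
\[
L_j(p+1)+L_j(q-1)\le L_j(p)+L_j(q).
\]
If $\ell_j(p+1)<p+1$, the left side is $p+q$ and the claim is clear.
Otherwise, $L_j(p+1)=\ell_j(p+1)\le L_j(p)-\lfloor\gamma\rfloor$, while $L_j(q-1)\le q-1+\lceil\gamma\rceil\le L_j(q)+\lfloor\gamma\rfloor$.

We may thus replace the entries $p,q$ by $p+1,q-1$.
This does not increase any overflow or enlarge the range, and it decreases the sum of squares.
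We repeat until every capped agent has entries that differ by at most one.

If no agent is capped, then $L_j=\ell_j$ on the range of $R_j$ for all $j$, and Theorem~\ref{thm:select} finishes the proof.
Otherwise, fix a capped agent $i$.

\emph{Step 2: agent $i$ divides.}
For $x\in\Z$ and $p\in[n]$, put $x_{(p)}=\lfloor(x+n-p)/n\rfloor$.
Then $x_{(1)}\ge\dots\ge x_{(n)}$ is the unique split of $x$ into $n$ integers that differ by at most one.
Let $z_{jp}=(\Sigma R_j)_{(p)}$, which lies in the range of $R_j$.
The numbers $z_{ip}$ are the entries of $R_i$, so the sizes $\sigma_p=L_i(z_{ip})$ sum to at most $M$.

Say that agent $j$ \emph{accepts} the index $p$ if $L_j(z_{jp})\le\sigma_p$.
Take an inclusion-minimal nonempty set $T\subseteq[n]$ such that at most $|T|$ agents accept an index of $T$.
Agent $i$ accepts every index, so minimality implies that exactly $|T|$ agents accept an index of $T$ and that Hall's condition holds on $T$.
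Match $T$ to these agents.
If $j$ is matched to $p$, set $k_j=z_{jp}$. This costs at most $\sigma_p$.

Fix $t$ and let $h=\max_jE(R_j,t_j)$.
Since $\Sigma R_j-nt_j\le h$ and $h\ge0$, the agent matched to $p$ satisfies $(k_j-t_j)^+\le h_{(p)}$.
If $T=[n]$, we are done.

\emph{Step 3: the unmatched agents.}
Let $j$ be unmatched, let $p\in T$, and put $z=z_{jp}$.
We have $L_j=\lceil f\rceil$ for the convex function $f(k)=\max\{k,\mu_j-\gamma k\}$.
Agent $j$ does not accept $p$, so $f(z)>\sigma_p$. By convexity,
\[
f(\min R_j+\max R_j-z)\le f(\min R_j)+f(\max R_j)-f(z)<L_j(\min R_j)+L_j(\max R_j)-\sigma_p .
\]
The right side is an integer, so $R_j\ominus z$ has $L_j$-cost at most $M-\sigma_p$.
With $u=h_{(p)}$, we have $h\ge n(u-1)+p$ and $\Sigma R_j-nz\le p-1$.
Lemma~\ref{lem:merge} therefore gives $E(R_j\ominus z,t_j)\le h-h_{(p)}$.

Deleting the $p$th term from the split of $x$ leaves the split of $x-x_{(p)}$ into $n-1$ integers.
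We can thus repeat this step for each index of $T$.
Every unmatched agent ends with a multiset of $n-|T|$ integers in her original range, which does not depend on $t$.
Its cost is at most $M-\sum_{p\in T}\sigma_p$, and its overflow at $t_j$ is at most $h-\sum_{p\in T}h_{(p)}$.
The induction hypothesis supplies levels for the unmatched agents, and adding the bounds from Step 2 gives both required inequalities.
All steps take polynomial time; the set $T$ and its matching are found by bipartite matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:compute} to find $\MMS_j$ and an optimal admissible list for each agent $j$, and let $R_j$ be its multiset of levels.
In each case below, we find levels $k_j$ in the ranges of the $R_j$ that satisfy \eqref{eq:overflow}.
Taking $t_j=r_j(Z)$ and using \eqref{eq:admissible} gives
\[
\sum_j(k_j-r_j(Z))^+\le\max_jE(R_j,r_j(Z))\le|G\setminus Z|\qquad\text{for all }Z\subseteq G .
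\]
Lemma~\ref{lem:pack} then provides disjoint independent sets $I_j$ of sizes $k_j$, and we only need to distribute the other items.
When $a\ne0$, put $\gamma=(b-a)/|a|$ and $\mu_j=\MMS_j/|a|$.

\emph{Case 1: $a>0$.}
A pair $(k,\sigma)$ with $k\le\sigma$ meets the share of $j$ exactly when $\sigma\ge L_j(k)$.
So Proposition~\ref{prop:capped} applies with $M=m$ and gives $\sum_jL_j(k_j)\le m$.
Extend the sets $I_j$ to an allocation with $|X_j|\ge L_j(k_j)$ for all $j$.

\emph{Case 2: $a<0$.}
A pair $(k,\sigma)$ meets the share of $j$ exactly when $\sigma\le-\ell_j(k)$.
So Theorem~\ref{thm:select} applies with $M=-m$ and gives $\sum_j(-\ell_j(k_j))\ge m$.
The condition $k\le-\ell_j(k)$ is equivalent to $(\gamma-1)k\ge\mu_j$.
It holds at both ends of the range of $R_j$, and hence at $k_j$.
Since $\sum_jk_j\le m$, we can extend the sets $I_j$ to an allocation with $|X_j|\le-\ell_j(k_j)$ for all $j$.

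\emph{Case 3: $a=0$.}
This is the case of \citet{bv}.
Take $k_j=\min R_j$. Then $n(k_j-t_j)^+\le E(R_j,t_j)$, so \eqref{eq:overflow} holds.
Distribute the other items arbitrarily.

In every case $r_j(X_j)\ge k_j$, and so $v_j(X_j)\ge a|X_j|+(b-a)k_j\ge\MMS_j$.
\end{proof}

\section{Three Marginal Gains}

Theorem~\ref{thm:dichotomy} follows from Theorem~\ref{thm:main} and the next proposition.

\begin{prop}
For all $0\le a<b<c$, there is an instance with two agents, at most six items and $\{a,b,c\}$-submodular valuations that has no MMS allocation.
\end{prop}
\begin{proof}
Take an item $x$ and two disjoint pairs of items $Y_1$ and $Y_2$.
If $a+b\ge c$, add a sixth item $g$.
For $i\in\{1,2\}$, let
\[
v_i(S)=a|S|+(c-a)\big(|S\cap\{x\}|+\min\{1,|S\cap Y_i|\}\big)+(b-a)\,|S\cap Y_{3-i}| .
\]
These valuations are $\{a,b,c\}$-submodular.

Agent $i$ can form one bundle from $Y_{3-i}$ and one item of $Y_i$. It is worth $c+2b$.
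The other items are worth $2c$ if $a+b<c$, and $2c+a$ otherwise.
In both cases, $\MMS_i>a+b+c$.

Suppose that some allocation gives both agents more than $a+b+c$.
By symmetry, assume that agent $2$ has $x$.
If $g$ is present, any two items are worth at most $2c\le a+b+c$, so each agent has exactly three items.

If agent $1$ has at most one item of $Y_2$, then in either case she has at most three items, worth at most $a+b+c$.
So she has all of $Y_2$.
She also has an item of $Y_1$, since otherwise her utility is at most $2b+a$.
Agent $2$ is left with at most $x$, one item of $Y_1$ and $g$.
These are worth at most $a+b+c$ to her, a contradiction.
\end{proof}

\section{Conclusions and Future Work}

Two marginal gains always permit an exact MMS allocation under submodular valuations, and no set of three nonnegative gains does.

Our proof uses the common pair $(a,b)$ to define a single average value $\bar w$ and to nest the balanced plans.
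We do not know whether MMS allocations exist when each submodular agent has her own pair of values, as they do for additive agents \citep{zhang}.
We also leave open whether a Pareto optimal MMS allocation can be computed in polynomial time, and which sets of three gains guarantee an MMS allocation when negative values are allowed.

\end{document}
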